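\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref,fullpage}
\allowdisplaybreaks

\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\connect}{\textsc{Connect}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\drop}{\operatorname{drop}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\HC}{\mathcal{H}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{An Optimal Online Algorithm for Undirected Network Design\\ Under (Dis)Economies of Scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study online energy-efficient routing in an undirected graph on $n$ vertices. Each request must be routed when it arrives, and an edge $e$ with load $x>0$ costs $c_e(\sigma+x^\alpha)$. The best known competitive ratios are $O(\sigma^{1/\alpha})$, which is polynomial in the start-up cost, and $\tilde O(\log^{3\alpha+1}N)$ for $N$ requests, which uses randomization. We give a deterministic polynomial time algorithm with competitive ratio $O(\log n)$ for every constant $\alpha\ge 1$. This is optimal even among randomized algorithms. Thus, as a function of the network size, the problem has the same competitive ratio as online Steiner tree, and the exponent $\alpha$ affects only the constant. The algorithm also handles set-connectivity requests, arbitrary demands, and different convex costs on different edges, provided that their break-even loads are within a constant factor of each other. The main tool is an online spanner with logarithmic stretch and constant lightness, for a graph whose edge lengths increase over time.
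\end{abstract}

\section{Introduction}

A network link uses energy in two ways. It draws a fixed amount of power whenever it is switched on, and it draws a further amount that grows superlinearly with its traffic. Andrews et al.~\cite{AFZZ12} modeled this by the cost function
\begin{equation}\label{eq:energy}
f_e(x)=\begin{cases}0&\text{if }x=0,\\ \sigma_e+\xi_e\, x^{\alpha_e}&\text{if }x>0.\end{cases}
\end{equation}
Below the \emph{break-even load} $q_e=(\sigma_e/\xi_e)^{1/\alpha_e}$ it pays to share the edge, and well above this load it pays to spread traffic out. Such functions are said to have \emph{(dis)economies of scale}, or (D)oS for short.

Two kinds of online guarantee are known for these costs. Nagarajan and Wang~\cite{NW24} obtained a competitive ratio of $O(q)$, where $q=\max_e q_e$ and the exponents are constant. Their result covers very general requests, and they showed that it is tight for deterministic algorithms in directed graphs. It gives little when start-up costs are large, since $q$ can be as large as the number of requests. The second kind of guarantee is independent of $q$. It applies to the most studied version of the problem: routing in an undirected graph whose edge costs are multiples $c_e(\sigma+x^\alpha)$ of one function. Here Antoniadis et al.~\cite{AIK20} gave a randomized $\tilde O(\log^{3\alpha+1}N)$-competitive algorithm for $N$ requests. For $\alpha=2$ this is the seventh power of a logarithm, while the lower bound inherited from online Steiner tree~\cite{IW91} is a single logarithm.

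In this paper we determine the competitive ratio of this problem in terms of the number of vertices. It is $\Theta(\log n)$ for every constant $\alpha$, and randomization is not needed.

\subsection{Problem Definition}

We are given a connected undirected graph $G=(V,E)$ with $n\ge 2$ vertices. Requests $i=1,\dots,N$ arrive one at a time. Request $i$ consists of a terminal set $T_i\subseteq V$ and a demand $w_i>0$. On its arrival the algorithm must irrevocably choose a \emph{reply} $p_i$, which is a tree in $G$ containing $T_i$. The load of edge $e$ is $\ell_e=\sum_{i:e\in p_i}w_i$, and the goal is to minimize $\sum_e f_e(\ell_e)$. We write $\opt$ for the offline optimum. In the terminology of~\cite{EKLS20,NW24} these are \emph{set-connectivity} requests, and the case $|T_i|=2$ is \emph{multicommodity routing}.

\paragraph{Cost functions.} We allow any costs with $f_e(0)=0$ and $f_e(x)=\sigma_e+h_e(x)$ for $x>0$, where $\sigma_e>0$, $h_e>0$, and for some $\alpha\ge1$,
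\begin{equation}\label{eq:growth}
h_e(x)/x \text{ is non-decreasing}\qquad\text{and}\qquad h_e(x)/x^{\alpha}\text{ is non-increasing.}
\end{equation}
Let $q_e$ be the unique load with $h_e(q_e)=\sigma_e$. The \emph{spread} of the instance is $\kappa=\max_e q_e/\min_e q_e$. For running times, we assume that $q_e$ is known and that $h_e$ can be evaluated.

\smallskip\noindent{\bf Example 1 (homogeneous networks).} The costs $c_e(\sigma+x^\alpha)$ have $\kappa=1$ for any multipliers $c_e>0$. Edges with $c_e=0$ can be contracted.

\smallskip\noindent{\bf Example 2 (mixed exponents).} Condition~\eqref{eq:growth} holds for the functions~\eqref{eq:energy} with $\alpha_e\in[1,\alpha]$. It also holds when $h_e$ is a positive combination of such powers, which gives the real exponent polynomials of~\cite{EKLS20,NW24}.

\subsection{Our Results and Techniques}

\begin{theorem}\label{thm:main}
There is a deterministic polynomial time online algorithm for set-connectivity requests in undirected graphs with competitive ratio $(2\alpha)^{O(\alpha)}\cdot\kappa\log n$. In particular, the ratio is $O(\log n)$ in homogeneous networks with constant $\alpha$.
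\end{theorem}

To our knowledge, this is the first deterministic online algorithm for $\alpha>1$ with a polylogarithmic ratio that is independent of $q$. The ratio cannot be improved, as the following standard consequence of the construction in~\cite{IW91} shows.

\begin{theorem}\label{thm:lb}
For every $\alpha\ge1$, every randomized online algorithm has competitive ratio $\Omega(\log n)$. This holds even for unit-demand routing requests when all edges have the same cost function $\sigma+x^\alpha$.
\end{theorem}

Our bound is in terms of $n$, whereas that of~\cite{AIK20} is in terms of $N$. So the earlier bound remains better for routing instances in which $\log n$ exceeds $\log^{3\alpha+1}N$. We also make no improvement for directed graphs, node costs or very large spread.

\paragraph{Techniques.} The earlier polylogarithmic algorithms buy a sparse subgraph and then route in it. The sparsity costs a logarithmic factor in congestion, and the objective raises this factor to the power $\alpha$. To avoid this, we take long detours only around \emph{uncongested} parts of a path. There the cost is essentially linear, so a detour of stretch $K=O(\log n)$ costs a factor $K$ rather than $K^\alpha$.

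Each edge has a price that grows with its load. We maintain a \emph{backbone}, which contains an online Steiner forest and all congested edges. A request first finds a cheapest tree in which edges outside the backbone are $K$ times more expensive. It follows the backbone parts of this tree directly. The other parts are replaced by paths in a spanner, whose links we call \emph{cables}. Two difficulties arise.

First, the backbone can already cost $\Theta(\log n)\cdot\opt$. So all cables together may cost only a constant times the backbone. The usual online spanner analysis loses such a constant at \emph{each} distance scale, and our lengths also change over time. Theorem~\ref{thm:spanner} removes the loss. Its proof charges cables to the decrease, from one scale to the next, in the Hausdorff content of the backbone. This decrease telescopes.

Second, the spanner works only between large components of the backbone, and a path may cross many small ones. In this case we buy the gaps between them. These purchases are paid for by a potential that sums, over the components, the largest perimeter of a triangle in the component.

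\subsection{Related Work}

For homogeneous undirected networks, Andrews, Antonakopoulos and Zhang~\cite{AAZ16} gave the first polylogarithmic offline approximation. Antoniadis et al.~\cite{AIK20} improved it to $O(\log^\alpha N)$ and gave the online algorithm mentioned above. For a single sink, Bansal et al.~\cite{BGK12} obtained a constant offline ratio and a randomized online ratio of $O(\log^{2\alpha+1}n)$. Node costs were studied in~\cite{KNPS24}. For general requests and costs, Emek et al.~\cite{EKLS20} gave an offline $O(q)$-approximation, and~\cite{NW24} matched it online. Li, Li and Nagarajan~\cite{LLN26} recently obtained the online ratio $O(\alpha q+(1.443\alpha)^\alpha)$, which improves the term that depends only on $\alpha$. When $\alpha=1$ the homogeneous routing problem is single-cable buy-at-bulk. For this case, Gupta, Ravi, Talwar and Umboh~\cite{GRTU17} gave an optimal deterministic algorithm, using an online spanner with logarithmic stretch and logarithmic lightness.

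We use several ideas from earlier work. Greedy routing against a convex potential goes back to~\cite{AAG95,GKP12}, and giving the linear term extra weight in the greedy rule is from~\cite{NW24}. Combining a Steiner forest with imaginary demands of size $q$ is from~\cite{AIK20}, where these demands are chosen at random. Our cables play the same role. Building a high-girth graph~\cite{ADD93} on a net at each scale is as in~\cite{GRTU17}. Offline, spanners with logarithmic stretch and constant lightness are known from~\cite{CW18,FS20}. Our distinction between crowded and path-like regions parallels the clustering arguments in~\cite{CW18,BLW17,LS23}. Those arguments process the scales in increasing order in a fixed metric, which is not possible here. The packing estimate that we use in their place is in the spirit of Jones's traveling salesman theorem~\cite{Jones90}.

The only result that we use without proof, apart from textbook facts, is due to Berman and Coulston~\cite{BC97}: \emph{there is a deterministic polynomial time online algorithm that, given $k$ vertex pairs in an edge-weighted undirected graph, maintains a growing edge set that connects each pair and weighs $O(\log (k+1))$ times the minimum.}

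\subsection{Paper Outline}

In \S\ref{sec:prices} we replace the cost functions by prices. The online spanner is in \S\ref{sec:spanner}, and the routing algorithm that uses it is in \S\ref{sec:alg}. We prove Theorem~\ref{thm:main} in \S\ref{sec:overall} and Theorem~\ref{thm:lb} in \S\ref{sec:lb}. Logarithms are to base 2.

\section{Reducing (D)oS Functions to Prices}\label{sec:prices}

Rescale all loads so that $\min_e q_e=1$. Then $1\le q_e\le\kappa$ for every edge. Let $B\ge2\alpha$ be a constant that depends only on $\alpha$ and is fixed in \S\ref{sec:alg}. Define
\[
g_e(x)=\frac{q_e\,h_e(x)}{\sigma_e\, x},\qquad
\lambda_e(x)=\sigma_e\max\{1,\,g_e(x/B)\},\qquad
\Phi_e(x)=\int_0^x\lambda_e(t)\,dt,
\]
with $\lambda_e(0)=\sigma_e$. We call $\lambda_e(x)$ the \emph{price} of $e$ at load $x$. We have $g_e(q_e)=1$. By~\eqref{eq:growth}, $g_e$ and $\lambda_e$ are non-decreasing, $\lambda_e(x)=\sigma_e$ for $x\le B$, and
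\begin{equation}\label{eq:scale}
g_e(\theta x)\le\theta^{\alpha-1}g_e(x),\qquad \lambda_e(\theta x)\le\theta^{\alpha-1}\lambda_e(x)\qquad\text{for all }\theta\ge1,\ x>0.
\end{equation}

\begin{lemma}\label{lem:prices}
For every edge $e$ and all $x,y\ge0$ (with $h_e(0)=0$):
\begin{enumerate}
\item[(a)] $\sigma_e x\le\Phi_e(x)\le x\lambda_e(x)\le\alpha\Phi_e(x)$.
\item[(b)] $\lambda_e(x+1)\le2\lambda_e(x)$.
\item[(c)] $h_e(x)\le\alpha B^{\alpha-1}\Phi_e(x)$ and $\Phi_e(x)\le\kappa f_e(x)$.
\item[(d)] $y\,\lambda_e(x+y)\le\frac1{64}\Phi_e(x)+\alpha(129\alpha)^{\alpha-1}\Phi_e(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first two inequalities follow from monotonicity. For the last one, integrate $\lambda_e(t)\ge(t/x)^{\alpha-1}\lambda_e(x)$ over $[0,x]$.

(b) Let $x'=\max\{x,B\}$. Then $\lambda_e(x')=\lambda_e(x)$ and $x+1\le(1+1/B)x'$. Now use~\eqref{eq:scale} and $(1+1/B)^{\alpha-1}\le2$.

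(c) We have $h_e(x)\le\sigma_e x\,g_e(x)\le B^{\alpha-1}x\lambda_e(x)$, and then (a) gives the first claim. Next, $\Phi_e(x)\le\sigma_e x\max\{1,g_e(x)\}$. This is at most $q_e\sigma_e$ if $x\le q_e$, and it equals $q_eh_e(x)$ otherwise.

(d) If $y\le x/(128\alpha)$, then $\lambda_e(x+y)\le2\lambda_e(x)$. So the left side is at most $x\lambda_e(x)/(64\alpha)\le\Phi_e(x)/64$. Otherwise $x+y\le129\alpha y$, and the left side is at most $(129\alpha)^{\alpha-1}y\lambda_e(y)$. Apply (a).
\end{proof}

\section{Online Spanner Under Increasing Lengths}\label{sec:spanner}

This section does not involve loads. Each edge of $G$ has a length $\lambda_e>0$, and there is an edge set $Z\subseteq E$ called the \emph{backbone}. Between calls to the procedure below, lengths may increase and edges may be added to $Z$, in an arbitrary way. Let $d(\cdot,\cdot)$ be the current distance in $G$, and let $\lambda(S)$ be the current total length of an edge set $S$. Fix a parameter $\Lambda\ge80$, and set
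\[
K=4\Lambda\lceil\log n\rceil,\qquad L=16\Lambda,\qquad \Delta=(48L)^2 .
\]
A \emph{component} means a connected component of $(V,Z)$, possibly a single vertex. A vertex is \emph{$r$-large} if the edges of its component have total length at least $Kr$. Once a vertex is $r$-large, it remains so.

A \emph{level} is a number $r=2^j$ with $j\in\mathbb Z$. Each level has a growing set of vertices called \emph{centers} and a growing set of \emph{cables}, both initially empty. A level-$r$ cable is a path in $G$ between two level-$r$ centers. It is \emph{live} while its current length is at most $\Lambda r$, and \emph{dead} afterwards.

For each level $r$, define a graph $G_r$ from the current state as follows. Start with $G$. Divide by $K$ the length of each backbone edge whose ends are $r$-large. For each live level-$r$ cable, add an edge between its ends, with length $1/K$ times the current length of the cable. Edges of these two kinds are called \emph{discounted}.

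\paragraph{Procedure $\connect(a,b)$.} The procedure requires that $a$ and $b$ are both $\frac14 d(a,b)$-large.
\begin{enumerate}
\item If $a=b$, return $\emptyset$. Otherwise let $r$ be the level with $4r<d(a,b)\le8r$.
\item Let $u$ be a level-$r$ center with $d(a,u)\le r$. If there is none, make $a$ a level-$r$ center and set $u=a$. Then obtain $v$ from $b$ in the same way.
\item If the distance from $u$ to $v$ in $G_r$ is more than $r$, lay a level-$r$ cable along a shortest $u$--$v$ path in $G$ and \emph{interrupt}. An interrupt abandons all pending calls.
\item Otherwise let $P$ be a shortest $u$--$v$ path in $G_r$. Return the union of the following:
\begin{itemize}
\item the backbone edges and cables that correspond to discounted edges of $P$;
\item $\connect(a,u)$ and $\connect(v,b)$;
\item $\connect(y,z)$ for each maximal undiscounted subpath of $P$, where $y,z$ are its ends.
\end{itemize}
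\end{enumerate}

\begin{theorem}\label{thm:spanner}
The procedure has the following properties.
\begin{enumerate}
\item[(a)] A call $\connect(a,b)$ either lays one cable and interrupts, or returns a set of backbone and cable edges that connects $a$ to $b$ and has length at most $K\,d(a,b)$. A level-$r$ cable has length at most $10r$ when it is laid.
\item[(b)] At any time, the levels of all live cables sum to at most $\Gamma\cdot\lambda(Z)$. Here $\Gamma=O(\Lambda^2\log\Lambda)$ depends only on $\Lambda$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of part (a)]
Since $r<d(a,b)/4$, both $a$ and $b$ are $r$-large. So every level-$r$ center is $r$-large. Also $2r<d(u,v)\le10r$, which gives the claim about new cables.

Each end of a recursive call is $a$, $b$, a level-$r$ center, or an end of a discounted backbone edge. All of these are $r$-large. The two ends of such a call are at distance at most $r$. So the requirement of the procedure holds, and the recursion terminates. The distances in the recursive calls sum to at most $3r$. The discounted edges of $P$ correspond to total length at most $Kr$. By induction, the returned set has length at most $Kr+3Kr\le K\,d(a,b)$.
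\end{proof}

We prove part (b) in the rest of this section. Fix the time in question. From now on, lengths, distances and the word ``live'' refer to this time. A cable that is live now has been live ever since it was laid. Let $A=\lambda(Z)$. We view each edge $e$ as a line segment of length $\lambda_e$, so that $G$ becomes a metric space and $Z$ becomes a subset of it.

\subsection{Arms and Girth}

Lengths only increase. So distinct level-$r$ centers are at distance more than $r$. The two ends of a live level-$r$ cable are at distance at most $\Lambda r$.

Let $u$ be a level-$r$ center, and consider the component that contained $u$ when it became a center. This component now has length at least $Kr$. Choose a compact path-connected subset of it that contains $u$ and has length exactly $Kr/16$, for instance a ball around $u$ in the component's own metric. We call this subset the \emph{arm} of $u$. A vertex that is a center at several levels has a separate arm for each level.

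We say that the arm \emph{reaches} $R$ if it contains a point at distance at least $R$ from $u$. In that case we fix a path in the arm that starts at $u$ and stops when it first gets to distance $R$ from $u$. This path is the \emph{$R$-stub} of $u$.

\begin{lemma}\label{lem:noshort}
Let $\gamma$ be a level-$r$ cable. Consider any walk between its ends that is made of
\begin{itemize}
\item paths inside arms of level-$r$ centers created before $\gamma$ was laid, and whole live level-$r$ cables laid before $\gamma$, of total length $X$; and
\item arbitrary paths, of total length $Y$.
\end{itemize}
Then $X/K+Y>r$.
\end{lemma}

\begin{proof}
Just before $\gamma$ was laid, these arms and cables were all discounted in $G_r$, and no edge was longer than it is now. So the walk gives a walk in that graph $G_r$ of length at most $X/K+Y$. Traversing fractions of edges does not shorten distances between vertices. The claim follows from Step~3.
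\end{proof}

\begin{lemma}\label{lem:girth}
Any $k$ level-$r$ centers are joined among themselves by at most $2k$ live level-$r$ cables.
\end{lemma}

\begin{proof}
Otherwise the multigraph formed by these cables has a subgraph of minimum degree at least 3. It therefore has a cycle with at most $2\lceil\log n\rceil\le K/\Lambda$ cables. Apply Lemma~\ref{lem:noshort} to the cable of this cycle that was laid last. The rest of the cycle has $X\le Kr$ and $Y=0$, a contradiction.
\end{proof}

\subsection{Crowding and Hausdorff Content}

For $\delta>0$, let $\HC(\delta)$ be the infimum of $\sum_{U\in\mathcal U}\diam(U)$ over all finite covers $\mathcal U$ of $Z$ by sets of diameter at most $\delta$. Diameters are measured in $G$. The function $\HC$ is non-increasing, and $0\le\HC(\delta)\le A$. For a level $r$ and a radius $R\ge r/4$, define
\[
\drop(r,R)=\HC(r/16)-\HC(24LR).
\]

\begin{lemma}\label{lem:crowd}
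Let $R\ge r/4$. Let $W$ be a set of level-$r$ centers whose arms reach $R$ and whose $R$-stubs are at pairwise distance more than $r/16$. Call $u\in W$ \emph{crowded} if at least $48L$ members of $W$ lie within distance $3LR$ of $u$. Then at most $2\drop(r,R)/R$ members of $W$ are crowded.
\end{lemma}

\begin{proof}
Put $\rho=3LR$. Take a maximal set $S$ of crowded centers at pairwise distance more than $2\rho$. Assign to each $s\in S$ all members of $W$ within distance $\rho$ of it. Assign every remaining crowded center to some $s\in S$ within distance $2\rho$. Each center is assigned at most once, and the number $n_s$ of centers assigned to $s$ is at least $48L$.

Take any finite cover of $Z$ by sets of diameter at most $r/16$. No set meets two of the stubs. The sets that meet the stub of $u$ have total diameter at least $R$, because their images under the 1-Lipschitz map $d(u,\cdot)$ cover $[0,R]$.

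For each $s\in S$, replace all sets that meet the stubs of centers assigned to $s$ by their union. This union lies within distance $2\rho+R+r/16\le4\rho$ of $s$. So its diameter is at most $24LR\le n_sR/2$. The sets that it replaces have total diameter at least $n_sR$. We obtain a cover by sets of diameter at most $24LR$, and the total diameter has fallen by at least $\sum_s n_sR/2$. Hence $\drop(r,R)\ge\sum_s n_sR/2$, and $\sum_s n_s$ is at least the number of crowded centers.
\end{proof}

\subsection{Discarding the Cables of One Level}

Fix a level $r$. The \emph{distance between two cables} is the least distance between an end of one and an end of the other. We construct nested sets $\C_{r/4}\supseteq\C_{r/2}\supseteq\C_{r}\supseteq\cdots$ of live level-$r$ cables, with the following invariants.
\begin{enumerate}
\item[(I1)] The arms of both ends of every cable in $\C_R$ reach $R$.
\item[(I2)] Every cable in $\C_R$ is within distance $LR$ of at most $\Delta$ cables of $\C_R$, counting itself.
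\end{enumerate}
By (I1), $\C_R$ is empty when $R>Kr/16$. So every live cable is discarded at some step, and it suffices to count the discarded cables. We will use the bound $\Lambda r\le4\Lambda R=LR/4$, which holds for all $R\ge r/4$.

\begin{lemma}\label{lem:base}
There is a set $\C_{r/4}$ that satisfies (I1) and (I2), and contains all live level-$r$ cables except at most
\[
\frac{16\Delta A}{Kr}+\frac{2\Delta\drop(r,r/4)}{r/4}.
\]
\end{lemma}

\begin{proof}
Let $R=r/4$. The arms that do not reach $R$ are pairwise disjoint, because centers are more than $r$ apart. So there are at most $16A/(Kr)$ such arms. Let $W$ be the set of all other level-$r$ centers. Their $R$-stubs are more than $r/2$ apart, so Lemma~\ref{lem:crowd} applies to $W$. Call a center \emph{good} if it is in $W$ and is not crowded, and \emph{bad} otherwise. The number $b$ of bad centers is at most $16A/(Kr)+2\drop(r,R)/R$. Let $\C_R$ consist of the live cables with two good ends. Then (I1) holds.

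The good centers that are joined by live cables to one bad center lie within distance $2\Lambda r\le3LR$ of each other. Since they are not crowded, there are fewer than $48L$ of them. So the cables with a bad end involve at most $48Lb$ centers. By Lemma~\ref{lem:girth}, there are at most $96Lb\le\Delta b$ such cables.

For (I2), let $u$ be an end of a cable $\gamma\in\C_R$. A cable of $\C_R$ within distance $LR$ of $\gamma$ has both ends within distance $LR+2\Lambda r\le3LR$ of $u$. Fewer than $48L$ members of $W$ are that close to $u$. By Lemma~\ref{lem:girth}, there are at most $96L\le\Delta$ such cables.
\end{proof}

Now suppose that $\C_R$ satisfies the invariants. A cable in $\C_R$ is \emph{$R$-dense} if more than $\Delta$ cables of $\C_R$ lie within distance $2LR$ of it. It is \emph{$R$-coiled} if the arm of one of its ends does not reach $2R$. Let $\C_{2R}$ consist of the cables in $\C_R$ that are neither $R$-dense nor $R$-coiled. Both invariants hold for $\C_{2R}$ by definition.

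\begin{lemma}\label{lem:dense}
The number of $R$-dense level-$r$ cables is at most $2\Delta\drop(r,R)/R$.
\end{lemma}

\begin{proof}
Go through the ends of the cables in $\C_R$ in the order in which they became centers, and build a set $W$ of \emph{representatives}. If the $R$-stub of $u$ is within distance $r/16$ of the $R$-stub of an existing representative, let $\pi(u)$ be such a representative. Otherwise add $u$ to $W$ and set $\pi(u)=u$. Then Lemma~\ref{lem:crowd} applies to $W$. Moreover, $\pi(u)$ was created no later than $u$, and $d(u,\pi(u))\le2R+r/16\le3R$.

We claim that distinct cables in $\C_R$ have distinct unordered pairs of representatives. Suppose that $uv$ was laid before $u'v'$, with $\pi(u)=\pi(u')$ and $\pi(v)=\pi(v')$. We can walk from $u'$ to $u$ through the arms of $u'$, $\pi(u)$ and $u$, with two jumps of length at most $r/16$. We then follow the cable $uv$, and walk from $v$ to $v'$ in the same way. All of these centers were created before $u'v'$ was laid. This walk has
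\[
\frac XK+Y\;\le\;6\cdot\frac r{16}+\frac{\Lambda r}K+4\cdot\frac r{16}\;<\;r,
\]
since $K\ge4\Lambda$. This contradicts Lemma~\ref{lem:noshort} and proves the claim.

Let $u$ be an end of an $R$-dense cable. By the claim, the ends of the more than $\Delta$ cables within distance $2LR$ of this cable have more than $\sqrt\Delta=48L$ distinct representatives. All of them lie within distance $2LR+2\Lambda r+6R\le3LR$ of $\pi(u)$. So $\pi(u)$ is crowded.

Finally, the cables of $\C_R$ that use a given representative lie within distance $6R\le LR$ of each other. By (I2), there are at most $\Delta$ of them. The bound now follows from Lemma~\ref{lem:crowd}.
\end{proof}

We count the coiled cables for a fixed radius $R$, over all levels at once.

\begin{lemma}\label{lem:coiled}
Let $R$ be a power of two. The levels of all $R$-coiled cables, taken over all levels $r\le4R$, sum to at most $32\Delta A/K$.
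\end{lemma}

\begin{proof}
For each such cable, choose an end whose arm does not reach $2R$. Go through the chosen arms in non-increasing order of level. Select an arm if it is disjoint from all arms selected so far. A level-$r'$ arm has length $Kr'/16$, so the levels of the selected arms sum to at most $16A/K$.

Charge each cable to a selected arm that meets its chosen arm and has the same or a higher level. Consider the level-$r$ cables that are charged to one selected arm. That arm has diameter at most $4R$, so their chosen ends lie within distance $8R\le LR$ of each other. By (I2) at level $r$, there are at most $\Delta$ of them. So a selected arm of level $r'$ receives cables whose levels sum to at most $\Delta(r'+r'/2+\cdots)=2\Delta r'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spanner}(b)]
There are no centers at levels above $A/K$. By Lemma~\ref{lem:girth}, each level has at most $2n$ live cables, so the levels below $A/n^2$ contribute at most $4A/n$ in total. This leaves $O(\log n)$ levels. For these levels, $\C_R$ can be non-empty only if $A/(4n^2)\le R\le A/16$. So only $O(\log n)$ radii occur.

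The first term in Lemma~\ref{lem:base} contributes $16\Delta A/K$ for each level. Lemma~\ref{lem:coiled} contributes $32\Delta A/K$ for each radius. Since $K\ge\log n$, these contributions sum to $O(\Delta A)$.

Write $R=2^kr/4$ with $k\ge0$. The second term in Lemma~\ref{lem:base} and the bounds in Lemma~\ref{lem:dense} together contribute at most
\[
\sum_{k\ge0}\sum_r r\cdot\frac{4\Delta\drop(r,2^kr/4)}{2^kr/4}
=16\Delta\sum_{k\ge0}2^{-k}\sum_r\Big(\HC(r/16)-\HC(6L2^kr)\Big).
\]
Let $m=k+\lceil\log(96L)\rceil$. Each term of the inner sum is at most $\HC(r/16)-\HC(2^mr/16)$. These terms telescope along each residue class of $\log r$ modulo $m$, so the inner sum is at most $mA$. The whole expression is therefore $O(\Delta\log L)\cdot A=O(\Lambda^2\log\Lambda)\cdot A$.
\end{proof}

\section{Online Routing Algorithm}\label{sec:alg}

Set $\Lambda=80\alpha$. Let $K$ and $\Gamma\ge1$ be as in \S\ref{sec:spanner}, and set $B=320\alpha\Gamma$. Note that $\Gamma$ does not depend on $B$.

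The \emph{virtual load} $x_e$ of an edge is its real load $\ell_e$ plus the number of cables, live or dead, that pass through it. The length of $e$ in \S\ref{sec:spanner} is its current price $\lambda_e=\lambda_e(x_e)$. An edge is \emph{hot} if $x_e\ge B$, and it is added to the backbone $Z$ as soon as it becomes hot. So every edge outside $Z$ has price exactly $\sigma_e$.

We also run the Berman--Coulston algorithm with edge weights $\sigma_e$, and denote its edge set by $F$. We give it only pairs that are not yet connected in $F$, so it receives fewer than $n$ pairs. Each pair lies in some $T_i$ and is therefore connected by the edges of an optimal solution. Hence
\begin{equation}\label{eq:F}
\sigma(F):=\sum_{e\in F}\sigma_e=O(\log n)\cdot\opt.
\end{equation}

\paragraph{Large requests.} If $w_i>1$, the reply is a 2-approximate Steiner tree for $T_i$ under the weights $\lambda_e(x_e+w_i)$.

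\paragraph{Small requests.} If $w_i\le1$, we do the following.
\begin{enumerate}
\item Pair one terminal of $T_i$ with each of the others, update $F$, and add $F$ to $Z$.
\item Let $D$ be the component that contains $T_i$. Define $\mu_e=\lambda_e$ for $e\in Z$ and $\mu_e=K\sigma_e$ for $e\notin Z$. Compute a minimum spanning tree of $T_i$ in the shortest-path metric of $\mu$. Replace each of its edges by a $\mu$-shortest path.
\item Cut these paths at all their vertices in $D$. Each piece is either a backbone edge of $D$ or an \emph{excursion}: a path whose ends are in $D$, whose inner vertices are outside $D$, and whose first and last edges are outside $Z$. For each excursion $Q$, with ends $y$ and $z$, let $c(Q)=\sum_{e\in Q\setminus Z}\sigma_e$ and do the following.
\begin{itemize}
\item If $d(y,z)>4c(Q)$, add all edges of $Q$ to $Z$ and interrupt. We call this a \emph{merge}.
\item Otherwise replace $Q$ by $\connect(y,z)$.
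\end{itemize}
\item After any interrupt, whether from a merge or from $\connect$, update the prices and the backbone and return to Step~2. If there was no interrupt, the pieces now connect $T_i$. Reply with a minimal subtree of their union that contains $T_i$.
\end{enumerate}

For a component $D$, let $d_D$ denote the distance using only backbone edges of $D$. An excursion $Q$ is a $\mu$-shortest path between its ends, and $\mu=\lambda$ on $D$. Therefore
\begin{equation}\label{eq:far}
d_D(y,z)\;\ge\;\mu(Q)\;\ge\;K\,c(Q).
\end{equation}
When Step~3 calls $\connect(y,z)$, this shows that $D$ has length at least $K\,d(y,z)/4$. So the requirement of the procedure is met.

\begin{lemma}\label{lem:reply}
Let $p_i$ be the reply to a small request, and let $p$ be any tree containing $T_i$. With the values of $\lambda$ and $\mu$ in the last round of Step~2, we have $\lambda(p_i)\le8\mu(p)$. Every edge of $p_i$ is in $Z$ or on a cable.
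\end{lemma}

\begin{proof}
The paths in Step~2 have total $\mu$-length at most $2\mu(p)$, by the standard bound for the spanning tree heuristic. A backbone edge has $\lambda_e=\mu_e$. By Theorem~\ref{thm:spanner}(a), an excursion $Q$ is replaced by backbone and cable edges of length at most $K\,d(y,z)\le4K\,c(Q)\le4\mu(Q)$.
\end{proof}

\subsection{The Length of the Backbone}

For a component $D$, define
\[
\per(D)=\max_{a,b,c\in V(D)}\big(d_D(a,b)+d_D(b,c)+d_D(c,a)\big),
\]
where $a,b,c$ need not be distinct. In particular, $\per(D)\ge2d_D(a,b)$ for all $a,b$. Let $\Psi$ be the sum of $\per(D)$ over all components. It is initially zero and is never negative.

\begin{lemma}\label{lem:per}
The potential $\Psi$ changes as follows.
\begin{enumerate}
\item[(a)] Adding an edge of length $t$ to $Z$ increases $\Psi$ by at most $2t$. Increasing the length of a backbone edge by $t$ increases $\Psi$ by at most $3t$.
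\item[(b)] Let $D_1,\dots,D_k$ be distinct components, with $k\ge2$. Let $a_j,b_j\in D_j$ and $s_j=d_{D_j}(a_j,b_j)$. Suppose that we add to $Z$ the edges $b_1a_2,\,b_2a_3,\dots,b_ka_1$, of total length $t$. Then $\Psi$ changes by at most $t-\min\{s_1,\ s_2+\dots+s_k\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) An edge inside a component does not increase any distance. Suppose that the edge $yz$ joins components $D\ni y$ and $D'\ni z$. Up to symmetry, a new triple has $a\in D$ and $b,c\in D'$. Its perimeter is $2d_D(a,y)+2t$ plus the perimeter of $z,b,c$ in $D'$. This is at most $\per(D)+2t+\per(D')$. For the second claim, each of the three distances grows by at most $t$.

(b) Mark three vertices of the merged component. Let $D_{j^*}$ be a component that contains the largest number of marks. We show that the perimeter of the marked triple is at most
\begin{equation}\label{eq:per}
t+\per(D_{j^*})+\sum_{j\ne j^*}\big(\per(D_j)-s_j\big).
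\end{equation}
This proves (b), because $\sum_{j\ne j^*}s_j\ge\min\{s_1,\ s_2+\dots+s_k\}$.

Each term of the sum in~\eqref{eq:per} is non-negative. So the bound holds if all three marks are in $D_{j^*}$. Otherwise, consider a closed walk that goes once around the cycle, crosses each $D_j$ from $a_j$ to $b_j$, and visits the marks on the way. The perimeter is at most the length of such a walk.

A component $D_j$ with $j\ne j^*$ has at most one mark $v$. If it has none, take $v=a_j$. It can be crossed at cost $d_{D_j}(a_j,v)+d_{D_j}(v,b_j)\le\per(D_j)-s_j$. The component $D_{j^*}$ has at most two marks $v,v'$, and we take $v'=v$ if it has only one. Average the crossing cost over the two orders of visiting them. The result is half the sum of the perimeters of the triples $a_{j^*},v,v'$ and $b_{j^*},v,v'$. So one of the two orders costs at most $\per(D_{j^*})$.
\end{proof}

\begin{lemma}\label{lem:backbone}
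At any time, $\lambda(Z)\le4\sigma(F)+\frac{4\alpha}{B}\sum_e\Phi_e(x_e)$.
\end{lemma}

\begin{proof}
We first show that a merge of an excursion $Q$ decreases $\Psi$ by at least $c=c(Q)$. Since $d(y,z)>4c$, the path $Q$ is not a single edge. Contract every component to a point. Then $Q$ becomes a closed walk that visits $D$ only at its start and end. Keep its first and last edges, and shortcut the part between them to a simple path. This gives a cycle as in Lemma~\ref{lem:per}(b), with $D_1=D$, $b_1=y$ and $a_1=z$. Its edges have total length $t\le c$.

By~\eqref{eq:far}, $s_1\ge Kc\ge3c$. The cycle also gives a $y$--$z$ walk in $G$ of length $t+s_2+\dots+s_k$. So $s_2+\dots+s_k\ge d(y,z)-t>3c$. Now add the edges of the cycle first, and then the other edges of $Q\setminus Z$. By Lemma~\ref{lem:per}, $\Psi$ changes by at most $t-3c+2(c-t)\le-c$.

Let $H$ be the current set of hot edges. Apart from merges, $\Psi$ changes only when an edge of $F\cup H$ enters $Z$, or when the price of a hot edge rises. By Lemma~\ref{lem:per}(a), these changes add up to at most $3\lambda(H)+2\sigma(F)$. Since $\Psi\ge0$, the sum of $c(Q)$ over all merges has the same bound.

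Every backbone edge that is not hot has price $\sigma_e$, and it came from $F$ or from a merge. Hence $\lambda(Z)\le4\lambda(H)+4\sigma(F)$. Finally, a hot edge has $\lambda_e\le x_e\lambda_e/B\le\alpha\Phi_e(x_e)/B$ by Lemma~\ref{lem:prices}(a).
\end{proof}

\section{Application to (D)oS Costs}\label{sec:overall}

We now prove Theorem~\ref{thm:main}. Stop the algorithm at any moment, possibly in the middle of a request. Let $X_e$ be the virtual loads at this moment, and let $\Phi=\sum_e\Phi_e(X_e)$. Let $p_i^*$ be the replies and $x_e^*$ the loads in an optimal solution for the requests that have arrived. By Lemma~\ref{lem:prices}(c),
\[
\Phi^*:=\sum_e\Phi_e(x_e^*)\le\kappa\cdot\opt.
\]

\begin{lemma}\label{lem:potential}
$\Phi\le320\,\Gamma\,\sigma(F)+64\big(K+\alpha(129\alpha)^{\alpha-1}\big)\Phi^*$.
\end{lemma}

\begin{proof}
The quantity $\sum_e\Phi_e(x_e)$ starts at zero and grows in three ways.

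Laying a level-$r$ cable adds one unit of load to a path of price at most $10r$. By Lemma~\ref{lem:prices}(b), this adds at most $20r$.

By Lemmas~\ref{lem:prices}(b) and~\ref{lem:reply}, replying to a small request adds at most
\[
2w_i\,\lambda(p_i)\;\le\;16w_i\,\mu(p_i^*)\;\le\;16w_i\sum_{e\in p_i^*}\big(K\sigma_e+\lambda_e(X_e)\big).
\]

Replying to a large request adds at most
\[
w_i\sum_{e\in p_i}\lambda_e(x_e+w_i)\;\le\;2w_i\sum_{e\in p_i^*}\lambda_e(x_e+w_i)\;\le\;2w_i\sum_{e\in p_i^*}\lambda_e(X_e+x_e^*),
\]
where we used $w_i\le x_e^*$ for $e\in p_i^*$.

Let $S_{\rm live}$ and $S_{\rm dead}$ be the sums of the levels of the live and the dead cables. Adding the three bounds and using Lemma~\ref{lem:prices}(a) and (d) gives
\begin{align}
\Phi&\le20(S_{\rm live}+S_{\rm dead})+16\sum_e x_e^*\big(K\sigma_e+\lambda_e(X_e+x_e^*)\big)\notag\\
&\le20(S_{\rm live}+S_{\rm dead})+\frac\Phi4+16\big(K+\alpha(129\alpha)^{\alpha-1}\big)\Phi^*.\label{eq:sum}
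\end{align}
A dead level-$r$ cable has length more than $\Lambda r$. Each cable contributes one unit to $X_e$ on each of its edges. Therefore
\[
S_{\rm dead}\le\frac1\Lambda\sum_eX_e\lambda_e(X_e)\le\frac{\alpha\Phi}{\Lambda}=\frac\Phi{80}.
\]
By Theorem~\ref{thm:spanner}(b), Lemma~\ref{lem:backbone} and the choice of $B$,
\[
S_{\rm live}\le\Gamma\lambda(Z)\le4\Gamma\sigma(F)+\frac\Phi{80}.
\]
Substituting these bounds in~\eqref{eq:sum} leaves $\frac34\Phi$ on the right side. Rearranging proves the lemma.
\end{proof}

\paragraph{Competitive ratio.} Every edge with positive real load either is in $Z$, or lies on a cable, or lies in the reply to a large request. In the last two cases $X_e\ge1$, so $\sigma_e\le\Phi_e(X_e)$. Also $\ell_e\le X_e$. By Lemmas~\ref{lem:prices}(c) and~\ref{lem:backbone},
\[
\sum_ef_e(\ell_e)\;\le\;\lambda(Z)+\Phi+\alpha B^{\alpha-1}\Phi\;\le\;4\sigma(F)+\big(2+\alpha B^{\alpha-1}\big)\Phi .
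\]
The constants $\Gamma$ and $B$ are polynomial in $\alpha$, and $K=O(\alpha\log n)$. By Lemma~\ref{lem:potential} and~\eqref{eq:F}, the cost is at most $(2\alpha)^{O(\alpha)}\kappa\log n\cdot\opt$.

\paragraph{Running time.} Lemma~\ref{lem:potential} holds at every moment. Each price lies between $\sigma_e$ and $\max\{\sigma_e,\alpha\Phi/B\}$. So each integer $\lfloor\log\lambda_e\rfloor$ changes only polynomially many times, and only polynomially many levels are ever used. Here ``polynomial'' is in $n$, $|E|$, $N$, $\alpha$ and $\log(\kappa\cdot\opt/\min_e\sigma_e)$, and so in the input size for the costs~\eqref{eq:energy} with constant exponents.

Consider a period in which none of these integers changes. A level-$r$ cable laid in this period has length at most $20r$ throughout the period, so it stays live. By Lemma~\ref{lem:girth}, at most $2n$ cables per level are laid in the period. There are also at most $|E|$ merges in total. So the number of interrupts is polynomial.

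Within one round of Steps~2 and~3, the lengths, the backbone and the cables do not change. We can therefore store and reuse the result of $\connect$ for each of the $n^2$ pairs. Hence each round takes polynomial time. This completes the proof of Theorem~\ref{thm:main}.

\section{Lower Bound}\label{sec:lb}

For completeness we prove Theorem~\ref{thm:lb}, using the diamond graphs of Imase and Waxman~\cite{IW91}. Start with a single edge $st$. Repeat the following $k$ times: replace every edge by two parallel paths with two edges each. The final graph has $n=\Theta(4^k)$ vertices. Give every edge the cost function $\sigma+x^\alpha$ with $\sigma=2^{k\alpha}$.

All requests have unit demand and connect some vertex to $s$. The first request is for $t$. The adversary maintains an $s$--$t$ path, initially the edge $st$. In stage $j=1,\dots,k$, it replaces each of the $2^{j-1}$ edges of this path by one of its two parallel paths, chosen independently and uniformly. It then requests the midpoint of each chosen path. There are $2^k$ requests in total, and all of them can be routed along the final path of $2^k$ edges. Hence $\opt\le2^k\cdot2\sigma$.

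By Yao's principle it suffices to consider a deterministic algorithm. Let $M$ be the number of edges that it uses. Consider an edge that is replaced in stage $j$. Its two parallel paths expand to two subgraphs of the final graph, which we call its \emph{sides}. To connect the chosen midpoint to $s$, the algorithm must use at least $2^{k-j}$ edges of the chosen side. There are two cases.
\begin{itemize}
\item Before stage $j$, both sides have fewer than $2^{k-j-1}$ used edges. Then the algorithm starts using at least $2^{k-j-1}$ new edges of the chosen side during this stage.
\item Before stage $j$, some side has at least $2^{k-j-1}$ used edges. Then, with probability at least $1/2$, the side that is not chosen has this many.
\end{itemize}
Each edge is new at most once, and the sides that are not chosen are pairwise edge-disjoint. Therefore $2\,\mathbb E[M]\ge\sum_{j=1}^k2^{j-1}\cdot2^{k-j-2}=k\,2^{k-3}$. The algorithm pays at least $\sigma M$, so its competitive ratio is at least $k/32=\Omega(\log n)$.

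{\small
\begin{thebibliography}{99}

\bibitem{ADD93} I.~Alth\"ofer, G.~Das, D.~Dobkin, D.~Joseph, and J.~Soares. On sparse spanners of weighted graphs. \emph{Discrete \& Computational Geometry}, 1993.

\bibitem{AAZ16} M.~Andrews, S.~Antonakopoulos, and L.~Zhang. Minimum-cost network design with (dis)economies of scale. \emph{SIAM Journal on Computing}, 2016.

\bibitem{AFZZ12} M.~Andrews, A.~Fern\'andez Anta, L.~Zhang, and W.~Zhao. Routing for power minimization in the speed scaling model. \emph{IEEE/ACM Transactions on Networking}, 2012.

\bibitem{AIK20} A.~Antoniadis, S.~Im, R.~Krishnaswamy, B.~Moseley, V.~Nagarajan, K.~Pruhs, and C.~Stein. Hallucination helps: Energy efficient virtual circuit routing. \emph{SIAM Journal on Computing}, 2020.

\bibitem{AAG95} B.~Awerbuch, Y.~Azar, E.~Grove, M.-Y.~Kao, P.~Krishnan, and J.~Vitter. Load balancing in the $L_p$ norm. In \emph{FOCS}, 1995.

\bibitem{BGK12} N.~Bansal, A.~Gupta, R.~Krishnaswamy, V.~Nagarajan, K.~Pruhs, and C.~Stein. Multicast routing for energy minimization using speed scaling. In \emph{MedAlg}, 2012.

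\bibitem{BC97} P.~Berman and C.~Coulston. On-line algorithms for Steiner tree problems. In \emph{STOC}, 1997.

\bibitem{BLW17} G.~Borradaile, H.~Le, and C.~Wulff-Nilsen. Minor-free graphs have light spanners. In \emph{FOCS}, 2017.

\bibitem{CW18} S.~Chechik and C.~Wulff-Nilsen. Near-optimal light spanners. \emph{ACM Transactions on Algorithms}, 2018.

\bibitem{EKLS20} Y.~Emek, S.~Kutten, R.~Lavi, and Y.~Shi. Approximating generalized network design under (dis)economies of scale with applications to energy efficiency. \emph{Journal of the ACM}, 2020.

\bibitem{FS20} A.~Filtser and S.~Solomon. The greedy spanner is existentially optimal. \emph{SIAM Journal on Computing}, 2020.

\bibitem{GKP12} A.~Gupta, R.~Krishnaswamy, and K.~Pruhs. Online primal-dual for non-linear optimization with applications to speed scaling. In \emph{WAOA}, 2012.

\bibitem{GRTU17} A.~Gupta, R.~Ravi, K.~Talwar, and S.~W.~Umboh. LAST but not least: Online spanners for buy-at-bulk. In \emph{SODA}, 2017. arXiv:1611.00052.

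\bibitem{IW91} M.~Imase and B.~Waxman. Dynamic Steiner tree problem. \emph{SIAM Journal on Discrete Mathematics}, 1991.

\bibitem{Jones90} P.~W.~Jones. Rectifiable sets and the traveling salesman problem. \emph{Inventiones Mathematicae}, 1990.

\bibitem{KNPS24} R.~Krishnaswamy, V.~Nagarajan, K.~Pruhs, and C.~Stein. Cluster before you hallucinate: Node-capacitated network design and energy efficient routing. \emph{SIAM Journal on Computing}, 2024. arXiv:1403.6207.

\bibitem{LS23} H.~Le and S.~Solomon. A unified framework for light spanners. In \emph{STOC}, 2023.

\bibitem{LLN26} K.~Li, Y.~Li, and V.~Nagarajan. Tight analysis for online generalized network design with power functions. arXiv:2611.30912, 2026.

\bibitem{NW24} V.~Nagarajan and L.~Wang. Online generalized network design under (dis)economies of scale. \emph{Mathematics of Operations Research}, 2024. arXiv:2007.07721.

\end{thebibliography}
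}

\end{document}
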